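\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{fullpage,xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\def\odt{\ensuremath{{\sf ODT}}\xspace}
\def\opt{\ensuremath{{\sf OPT}}\xspace}
\def\alg{\ensuremath{{\sf ALG}}\xspace}
\def\gini{\mathsf{Gini}}
\def\sse{\subseteq}

\title{A Tight Approximation Algorithm for Optimal Decision Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the optimal decision tree (\odt) problem, one of $m$ hypotheses is drawn from a known distribution and must be identified by adaptive queries at minimum expected cost. We allow arbitrary probabilities, query costs and responses. The best known approximation ratio in this setting is $8(1+\ln m)$, due to Zhuo and Nagarajan, while a ratio of $(1-\epsilon)\ln m$ is NP-hard. We determine the right leading constant. A combination of two greedy rules has ratio $\ln m+18$, and solving small subproblems exactly improves this to $\ln m-\ln\ln m+18$ in polynomial time. We also show that the worst-case ratio of the Zhuo--Nagarajan policy is $(2+o(1))\ln m$, so a different algorithm is needed to reach the threshold.
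\end{abstract}

\section{Introduction}
A physician choosing tests, a biologist following an identification key and a learner requesting labels all face the same task. Each has a list of candidate explanations, pays for observations one at a time, and wants to single out the correct candidate cheaply. When the candidates have known prior probabilities and the expected cost is to be minimized, this is the optimal decision tree (\odt) problem.

\odt is NP-hard~\cite{HR76}. It contains set cover, so with $m$ hypotheses it is NP-hard to approximate within $(1-\epsilon)\ln m$ for any fixed $\epsilon>0$~\cite{CPR11,DS14}. Algorithms with ratio $O(\log m)$ are known for arbitrary probabilities, costs and responses~\cite{GNR17,CLS17,NKN20}, and the smallest leading constant so far is the $8$ of Zhuo and Nagarajan~\cite{ZN25}. We lower this constant to $1$. Thus general \odt has the same approximation threshold as set cover.

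\subsection{Problem Definition}
An instance consists of a set $H$ of $m\ge 2$ \emph{hypotheses} with probabilities $\{p_h\}_{h\in H}$, and a set $E$ of \emph{queries} with costs $\{c(e)\}_{e\in E}$. Query $e$ has a known \emph{response} $e(h)\in R$ under each hypothesis $h$. It \emph{separates} $g$ and $h$ if $e(g)\neq e(h)$, and every two hypotheses are separated by some query. A target $h^*$ is drawn according to $p$. Making query $e$ costs $c(e)$ and reveals $e(h^*)$.

A \emph{policy} is a decision tree with queries at its internal nodes and responses on its branches, in which different hypotheses reach different leaves. The cost of a hypothesis is the total cost of the queries on its path. We seek a policy minimizing the expected cost of $h^*$, and write \opt for the minimum. For $S\sse H$, let $p(S)=\sum_{h\in S}p_h$. We take all probabilities and costs to be positive.\footnote{Zero values are harmless. Free queries can be made first, since our potentials do not increase under any partition, and sets of probability zero drop out of all sums.}

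\paragraph{Greedy policies.} At any point, let $V\sse H$ be the set of hypotheses \emph{compatible} with the responses seen so far. A query $e$ partitions $V$ by response into nonempty parts $\{S_i\}$. We record the relative probability and the relative size of each part:
\[
s_i=\frac{p(S_i)}{p(V)},\qquad v_i=\frac{|S_i|}{|V|}.
\]
A greedy policy assigns a benefit to each query and picks one with the largest benefit per unit cost. Two benefits appear in this paper:
\begin{equation}\label{eq:benefits}
\gini(e|V)=1-\sum_i s_i^2 \qquad\text{and}\qquad X(e|V)=\sum_i s_i(1-v_i).
\end{equation}
The first is the Gini impurity of the response, used in~\cite{CPR11,GB09}. The second is the expected fraction of $V$ that $e$ eliminates; it defines the policy of~\cite{ZN25}. Table~\ref{tab:ratios} lists the most relevant guarantees.

\begin{table}[t]
\centering\small
\renewcommand\arraystretch{1.3}
\begin{tabular}{|l|c|c|c|c|}
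\hline
 & $|R|>2$ & Any costs & Any prob. & Ratio\\ \hline
\cite{KPB99} & $\times$ & $\times$ & $\checkmark$ & $O(\log m)$\\
\cite{AH12} & $\times$ & $\checkmark$ & $\times$ & $1+\ln m$\\
\cite{EKM21} & $\checkmark$ & $\times$ & $\checkmark$ & $2\ln(1/\min_h p_h)$\\
\cite{ACN24} & $\checkmark$ & $\checkmark$ & $\times$ & $4(1+\ln m)$\\
\cite{Szy26} & $\checkmark$ & $\checkmark$ & $\times$ & $7.3\log_2 m$\\
\cite{GNR17,CLS17,NKN20} & $\checkmark$ & $\checkmark$ & $\checkmark$ & $O(\log m)$\\
\cite{ZN25} & $\checkmark$ & $\checkmark$ & $\checkmark$ & $8(1+\ln m)$\\ \hline
\textbf{This paper}, policy of \cite{ZN25} & $\checkmark$ & $\checkmark$ & $\checkmark$ & $2\ln m+4$\\
\textbf{This paper}, new policy & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\mathbf{\ln m-\ln\ln m+18}$\\ \hline
\end{tabular}
\caption{Polynomial-time approximation ratios for \odt.}\label{tab:ratios}
\end{table}

\subsection{Related Work}
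Kosaraju, Przytycka and Borgstrom~\cite{KPB99} obtained ratio $O(\log m)$ for binary responses and unit costs, and Dasgupta~\cite{Das04} analyzed the greedy policy in the context of active learning. For binary responses and uniform probabilities, Adler and Heeringa~\cite{AH12} reached $1+\ln m$ by charging costs to separated pairs of hypotheses. Chakaravarthy et al.~\cite{CPR11} treated multiway responses and proved logarithmic hardness. Guillory and Bilmes~\cite{GB09} analyzed the Gini rule with general costs; their ratio depends on the spread of the probabilities or of the costs.

Gupta, Nagarajan and Ravi~\cite{GNR17} removed this dependence. Other $O(\log m)$-approximations for the general problem are due to Cicalese, Laber and Saettler~\cite{CLS17} and to Navidi, Kambadur and Nagarajan~\cite{NKN20}. Adaptive submodularity gives small constants when either the costs~\cite{EKM21} or the probabilities~\cite{ACN24} are uniform. The closest work to ours is~\cite{ZN25}, which extends the method of~\cite{ACN24} to general instances.

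More recently, Szyfelbein~\cite{Szy26} gave an algorithm for uniform probabilities with ratio $7.3\log_2 m$ that also approximates the worst-case cost. When both costs and probabilities are uniform and responses are binary, the ratio $O(\log m/\log\log m)$ is achievable~\cite{LLM20}.

\subsection{Main Result and Techniques}
Our policy applies the Gini rule as long as no hypothesis has conditional probability $1/7$ or more. When one does, the policy \emph{verifies} it using the greedy algorithm for weighted set cover. Once at most $k$ hypotheses remain, it finishes optimally.

\begin{theorem}\label{thm:main}
For every integer $1\le k\le m$, Algorithm~\ref{alg:main} has approximation ratio at most $\ln(m/k)+18$ for general \odt. Its decision tree can be built in time $2^k$ times a polynomial in the input size.
\end{theorem}

The choice $k=1$ gives a purely greedy policy with ratio $\ln m+18$. The choices $k=\lceil\log_2 m\rceil$ and $k=\min\{m,\lceil\exp(18)\rceil\}$ give the following; for the second, note that the algorithm is exact when $k=m$.

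\begin{corollary}\label{cor:main}
General \odt has polynomial-time algorithms with approximation ratios $\ln m-\ln\ln m+18$ and $\max\{1,\ln m\}$.
\end{corollary}

The leading constant is optimal unless $\mathrm{P}=\mathrm{NP}$. We recall the standard reduction (see~\cite{CPR11}). Given an unweighted set cover instance on $n$ elements, make each element a hypothesis of probability $1/n^2$, and add a hypothesis $h_0$ of probability $1-1/n$. Each set becomes a unit-cost query that names $h^*$ if $h^*$ lies in the set, and answers ``no'' otherwise. A cover of size $z$ yields a policy of cost at most $z$. Conversely, the path of $h_0$ in any policy is a cover. So ratio $\rho(m)$ for \odt gives ratio $\rho(n+1)/(1-1/n)$ for set cover, where $(1-\epsilon)\ln n$ is NP-hard for every fixed $\epsilon>0$~\cite{DS14}. A note of Harris~\cite{Har16} further rules out the ratio $\ln n-K\ln\ln n$ for set cover, for some constant $K$, under the Exponential Time Hypothesis. We do not determine the best coefficient of $\ln\ln m$, and have not optimized the constant $18$.

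Our method also gives the exact leading constant for the earlier policy.

\begin{theorem}\label{thm:old}
The greedy policy of~\cite{ZN25} has approximation ratio at most $2\ln m+4$. Its ratio is at least $2\ln m-2\ln\ln m-O(1)$ on some instances with binary responses.
\end{theorem}

The analysis uses a potential function. Let $C_h$ be the cost of $h$ in an optimal policy. We let $h$ release a budget of $p_hC_h$ for each unit by which $\ln|V|$ decreases while $h\in V$, so the total budget is $\opt\cdot\ln m$. The difficulty is that greedy rules weigh hypotheses by $p_h$, whereas the budget weighs them by $p_hC_h$. A query may make its progress on hypotheses that hold little budget. But then its response is correlated with $C_{h^*}$. Our main new ingredient is a second potential $\Psi$, which measures the dispersion of $C_h$ within $V$ and decreases whenever such a correlation occurs (Lemma~\ref{lem:transfer}). Since $\Psi$ starts at no more than \opt, the mismatch costs only an additive constant in the ratio.

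The other ingredients adapt known ideas. The lower bound for the Gini rule is a pair-counting argument in the spirit of~\cite{Das04,AH12,GB09}. Verification uses the classical analysis of greedy set cover~\cite{Chv79}, with weights that mix probability and cardinality; related mixtures appear in~\cite{KPB99,NKN20}. Finishing a greedy algorithm with an exact one was used for set cover by Cygan, Kowalik and Wykurz~\cite{CKW09}.

\section{\odt Algorithm}\label{sec:alg}
This section proves Theorem~\ref{thm:main}. Fix an optimal policy $\pi^*$, which is used only in the analysis, and the following notation.
\begin{itemize}
\item $Q_h$ is the set of queries on the path of $h$ in $\pi^*$, and $C_h=\sum_{e\in Q_h}c(e)$. For $g\ne h$, some query in $Q_g\cap Q_h$ separates $g$ and $h$.
\item $W(S)=\sum_{h\in S}p_hC_h$ for $S\sse H$. In particular, $W(H)=\opt$.
\item For nonempty $S\sse H$ and $t\ge0$, $a_t(S)=\Pr[C_{h^*}>t\mid h^*\in S]$.
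\item For $\lambda>0$, the \emph{truncated mean} of $S$ is
\[
M_\lambda(S)=\frac{1}{p(S)}\sum_{h\in S}p_h\min\{C_h,\lambda\}=\int_0^\lambda a_t(S)\,dt .
\]
\end{itemize}

The policy is the call \textsc{Identify}$(H)$ of Algorithm~\ref{alg:main}.

\begin{algorithm}[H]
\caption{Split and verify, with parameter $k$}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Identify}{$V$}
\If{$|V|\le k$}
  \State Run an optimal policy for $V$ and stop.
\ElsIf{$p_h<p(V)/7$ for all $h\in V$} \Comment{split step}
  \State Make a query $e$ maximizing $\gini(e|V)/c(e)$.
  \State \textsc{Identify}$(\{h\in V: e(h)=e(h^*)\})$
\Else \Comment{verification step}
  \State Pick $g\in V$ with $p_g\ge p(V)/7$.
  \State Set $\nu_h\gets p_h+p_g/|V|$ for all $h\in V\setminus\{g\}$, and $U\gets V$.
  \While{$g\in U$ and $|U|>k$}
    \State Make a query $e$ maximizing $\nu(\{h\in U: e(h)\ne e(g)\})/c(e)$.
    \State $U\gets\{h\in U: e(h)=e(h^*)\}$
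  \EndWhile
  \State \textsc{Identify}$(U)$
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

Here $\nu(S)=\sum_{h\in S}\nu_h$. The optimal policy for $|V|\le k$ comes from the usual dynamic program over subsets $S\sse V$. Set $F(S)=0$ if $|S|=1$. Otherwise, let $F(S)$ be the minimum of $c(e)p(S)+\sum_iF(S_i)$ over queries $e$ that split $S$ into at least two parts $S_i$. Every query made by the algorithm splits the current compatible set, so the full tree has fewer than $m$ internal nodes. This proves the claimed running time.

\begin{definition}[Dispersion]
For nonempty $S\sse H$, let
\[
\Psi(S)=p(S)\int_0^\infty a_t(S)\bigl(1-a_t(S)\bigr)\,dt .
\]
\end{definition}
Since $W(S)=p(S)\int_0^\infty a_t(S)\,dt$, we have $0\le\Psi(S)\le W(S)$.

\begin{definition}[Potential]
Let $L(n)=1$ for $n\le k$, and $L(n)=11+\ln(n/k)$ for $n>k$. The potential of a nonempty set $S\sse H$ is
\[
\Phi(S)=L(|S|)\,W(S)+7\,\Psi(S).
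\]
\end{definition}

For a partition $\{S_i\}$ of $V$, write $\delta\Psi=\Psi(V)-\sum_i\Psi(S_i)$, and define $\delta\Phi$ likewise. As $W$ is additive,
\begin{equation}\label{eq:dphi}
\delta\Phi=\sum_i\bigl(L(|V|)-L(|S_i|)\bigr)W(S_i)+7\,\delta\Psi .
\end{equation}
We will show that each step is paid for by $\delta\Phi$. The central case is the split step.

\begin{lemma}\label{lem:split}
If a split step at $V$ makes query $e$, then the partition of $V$ by $e$ satisfies $p(V)\,c(e)\le\delta\Phi$.
\end{lemma}

The proof needs four preliminary lemmas. The first says that $\Psi$ decreases when the parts have different truncated means.

\begin{lemma}\label{lem:psi}
For every partition $\{S_i\}$ of $V$ and every $\lambda>0$,
\[
p(V)\sum_i s_i\bigl(M_\lambda(S_i)-M_\lambda(V)\bigr)^2\le\lambda\,\delta\Psi .
\]
In particular, $\delta\Psi\ge0$.
\end{lemma}
\begin{proof}
We have $a_t(V)=\sum_is_ia_t(S_i)$ for every $t$. So the linear terms in $\delta\Psi$ cancel, leaving
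\[
\delta\Psi=p(V)\int_0^\infty\Bigl(\sum_is_ia_t(S_i)^2-a_t(V)^2\Bigr)dt
=p(V)\sum_is_i\int_0^\infty\bigl(a_t(S_i)-a_t(V)\bigr)^2dt .
\]
By Cauchy--Schwarz, $(M_\lambda(S_i)-M_\lambda(V))^2\le\lambda\int_0^\lambda(a_t(S_i)-a_t(V))^2dt$. The lemma follows.
\end{proof}

The next lemma converts progress weighted by $p_h$ into progress weighted by $p_hC_h$. For a partition $\{S_i\}$ of $V$ and $0<\theta\le1$, put
\[
G_\theta=\frac1\theta\sum_is_i\bigl(1-v_i^\theta\bigr)\ \ge\ 0.
\]

\begin{lemma}\label{lem:transfer}
Suppose that $M_\lambda(V)\ge\mu>0$, and let $\ell_i\ge\min\{2/\theta,\ \ln(1/v_i)\}$ for each part $S_i$. Then
\[
\mu\,p(V)\,G_\theta\ \le\ \sum_i\ell_i\,W(S_i)+\frac{\lambda}{\theta\mu}\,\delta\Psi .
\]
\end{lemma}
\begin{proof}
We first show that for $x,b>0$, $0<y\le1$ and $\ell\ge\min\{2,\ln(1/y)\}$,
\begin{equation}\label{eq:scalar}
b(1-y)\ \le\ x\ell+\frac{(x-b)^2}{b}.
\end{equation}
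If $\ell\ge2$, the right side is at least $b+x^2/b\ge b$. Otherwise $\ell\ge\ln(1/y)$, and two applications of $\ln z\le z-1$ give
\[
x\ell\ \ge\ -x\ln\frac xb-x\ln\frac{by}{x}\ \ge\ \Bigl(x-\frac{x^2}{b}\Bigr)+(x-by)\ =\ b(1-y)-\frac{(x-b)^2}{b}.
\]
This proves \eqref{eq:scalar}.

Now apply \eqref{eq:scalar} with $x=M_\lambda(S_i)$, $b=M_\lambda(V)$, $y=v_i^\theta$ and $\ell=\theta\ell_i$. Multiply by $p(V)s_i/\theta$ and sum over $i$. Using $p(V)s_iM_\lambda(S_i)\le W(S_i)$ and Lemma~\ref{lem:psi}, we get
\[
b\,p(V)\,G_\theta\ \le\ \sum_i\ell_i\,W(S_i)+\frac{\lambda}{\theta b}\,\delta\Psi .
\]
Since $b\ge\mu$, we may replace $b$ by $\mu$ on both sides.
\end{proof}

To apply Lemma~\ref{lem:transfer} we need a lower bound on a truncated mean. It comes from the greedy choice: if no query offers cheap Gini impurity, then $\pi^*$ must be expensive on $V$.

\begin{lemma}\label{lem:gini-lb}
Let $\tau>0$. Suppose that $p_h\le p(V)/7$ for all $h\in V$, and that $c(e)\ge\tau\cdot\gini(e|V)$ for all $e\in E$. Then $M_{2\tau}(V)\ge 6\tau/7$.
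\end{lemma}
\begin{proof}
Let $q_h=p_h/p(V)$, $T=\{h\in V:C_h\le2\tau\}$ and $P=\sum_{h\in T}q_h$. For a node $w$ of $\pi^*$, let $P_w$ be the total $q$-weight of the hypotheses in $T$ that reach $w$. We claim that if $w$ is an internal node with query $e_w$, then
\begin{equation}\label{eq:node}
P_w\cdot\gini(e_w|V)\ \ge\ P_w^2-\sum_{u\text{ child of }w}P_u^2 .
\end{equation}
We may assume $P_w>0$. Let $s$ be the distribution of $e_w(h^*)$ given $h^*\in V$. Let $s'$ be its distribution given that $h^*$ lies in $T$ and reaches $w$; the entries of $s'$ are the numbers $P_u/P_w$. Then $s=P_ws'+(1-P_w)s''$ for some distribution $s''$. The function $z\mapsto1-\sum_iz_i^2$ is concave and nonnegative on distributions. Hence $\gini(e_w|V)\ge P_w\bigl(1-\sum_u(P_u/P_w)^2\bigr)$, which gives \eqref{eq:node}.

The right side of \eqref{eq:node} telescopes when summed over the internal nodes. Therefore
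\[
\sum_{h\in T}q_hC_h=\sum_wP_w\,c(e_w)\ \ge\ \tau\sum_wP_w\cdot\gini(e_w|V)\ \ge\ \tau\Bigl(P^2-\sum_{h\in T}q_h^2\Bigr)\ \ge\ \tau\Bigl(P^2-\frac17\Bigr).
\]
Each hypothesis in $V\setminus T$ has truncated cost $2\tau$, so
\[
M_{2\tau}(V)\ \ge\ \tau\Bigl(P^2-\frac17\Bigr)+2\tau(1-P)\ =\ \tau\Bigl((1-P)^2+\frac67\Bigr)\ \ge\ \frac{6\tau}{7}.\qedhere
\]
\end{proof}

The factor $6/7$ lost here is recovered by the next inequality. This is the reason for the threshold $1/7$ in the algorithm.

\begin{lemma}\label{lem:gini-ub}
For the partition of $V$ by any query $e$, we have $G_{1/3}\ge\frac76\,\gini(e|V)$.
\end{lemma}
\begin{proof}
The weighted AM--GM inequality gives $s_iv_i^{1/3}\le\frac23s_i^{3/2}+\frac13v_i$. As $\sum_iv_i=\sum_is_i=1$,
\[
G_{1/3}\ \ge\ 2\Bigl(1-\sum_is_i^{3/2}\Bigr)=2\sum_i\frac{s_i(1-s_i)}{1+\sqrt{s_i}}
=\sum_{i\ne j}s_is_j\Bigl(\frac1{1+\sqrt{s_i}}+\frac1{1+\sqrt{s_j}}\Bigr),
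\]
where the last sum is over ordered pairs. For $i\ne j$ we have $s_i+s_j\le1$, and so $\sqrt{s_i}+\sqrt{s_j}\le\sqrt2$. The last factor is thus at least
\[
\frac{4}{2+\sqrt{s_i}+\sqrt{s_j}}\ \ge\ \frac4{2+\sqrt2}\ >\ \frac76 .
\]
Finally, $\sum_{i\ne j}s_is_j=\gini(e|V)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Some query splits $V$, so the chosen query has $\gini(e|V)>0$. Let $\tau=c(e)/\gini(e|V)$. By the greedy choice, Lemma~\ref{lem:gini-lb} applies and gives $M_{2\tau}(V)\ge6\tau/7$.

Let $\ell_i=L(|V|)-L(|S_i|)$. If $|S_i|>k$ then $\ell_i=\ln(1/v_i)$, and otherwise $\ell_i\ge10$. In both cases $\ell_i\ge\min\{6,\ln(1/v_i)\}$. So we can use Lemma~\ref{lem:transfer} with $\theta=1/3$, $\lambda=2\tau$ and $\mu=6\tau/7$, for which $\lambda/(\theta\mu)=7$. We obtain
\[
p(V)\,c(e)=\tau\,p(V)\,\gini(e|V)\ \le\ \frac{6\tau}7\,p(V)\,G_{1/3}\ \le\ \sum_i\ell_iW(S_i)+7\,\delta\Psi\ =\ \delta\Phi .
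\]
The first inequality is Lemma~\ref{lem:gini-ub}, and the last equality is \eqref{eq:dphi}.
\end{proof}

It remains to pay for verification. Its entire cost is charged to the hypothesis $g$ being verified, including the cost incurred when $h^*\ne g$.

\begin{lemma}\label{lem:verify}
Consider a verification step at $V$. Let $A_h$ be the cost of its queries when $h^*=h$, and partition $V$ according to the set $U$ at the end of the loop. Then $\sum_{h\in V}p_hA_h\le\delta\Phi$.
\end{lemma}
\begin{proof}
Let $n=|V|$. When $h^*=g$, the loop makes some queries $e_0,\dots,e_{r-1}$ and passes through sets $V=U_0\supset U_1\supset\dots\supset U_r$, where $|U_r|\le k<|U_{r-1}|$. For a general target, the loop follows the same sequence until a response disagrees with $g$, and then stops. So $e_j$ is made exactly when $h^*\in U_j$.

Let $N_j=\nu(U_j\setminus\{g\})$. The queries in $Q_g$ have total cost $C_g$ and together separate $g$ from all other hypotheses. By averaging over $Q_g$, the greedy choice satisfies $(N_j-N_{j+1})/c(e_j)\ge N_j/C_g$. Moreover, $p(U_j)\le N_j+p_g$. Hence
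\begin{align*}
\sum_{h\in V}p_hA_h=\sum_{j=0}^{r-1}c(e_j)\,p(U_j)
&\le C_g\sum_{j=0}^{r-1}(N_j-N_{j+1})+p_gC_g\sum_{j=0}^{r-1}\frac{N_j-N_{j+1}}{N_j}\\
&\le C_gN_0+p_gC_g\Bigl(1+\ln\frac{N_0}{N_{r-1}}\Bigr).
\end{align*}
In the second line, we bounded $(N_j-N_{j+1})/N_j$ by $\ln(N_j/N_{j+1})$ for $j<r-1$, and by $1$ for $j=r-1$.

The definition of $\nu$ gives $N_0\le p(V)\le7p_g$ and $N_{r-1}\ge kp_g/n$. Since $\ln7<2$ and $g\in U_r$,
\[
\sum_{h\in V}p_hA_h\ \le\ p_gC_g\Bigl(8+\ln7+\ln\frac nk\Bigr)\ \le\ W(U_r)\Bigl(10+\ln\frac nk\Bigr)=\bigl(L(n)-L(|U_r|)\bigr)W(U_r).
\]
The set $U_r$ is one of the parts, so this is one term of \eqref{eq:dphi}. The other terms are nonnegative, because $L$ is nondecreasing and $\delta\Psi\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alg(V)$ be the sum, over $h\in V$, of $p_h$ times the cost of \textsc{Identify}$(V)$ when $h^*=h$. We show $\alg(V)\le\Phi(V)$ by induction on $|V|$.

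If $|V|\le k$, the algorithm is optimal on $V$. As $\pi^*$ also identifies every hypothesis in $V$, we get $\alg(V)\le W(V)\le\Phi(V)$. If $|V|>k$, the algorithm takes a split or verification step, which partitions $V$ into proper subsets $\{S_i\}$. Lemma~\ref{lem:split} or Lemma~\ref{lem:verify}, together with the induction hypothesis, gives
\[
\alg(V)\ \le\ \delta\Phi+\sum_i\alg(S_i)\ \le\ \delta\Phi+\sum_i\Phi(S_i)\ =\ \Phi(V).
\]
Finally, $\Psi(H)\le W(H)=\opt$, so $\alg(H)\le(L(m)+7)\,\opt\le(\ln(m/k)+18)\,\opt$.
\end{proof}

\section{Tight Analysis of the Zhuo--Nagarajan Policy}
This section proves Theorem~\ref{thm:old}. While $|V|\ge2$, the policy makes a query maximizing $X(e|V)/c(e)$, with $X$ as in \eqref{eq:benefits}. Note that $X(e|V)$ equals $G_1$ for the partition of $V$ by $e$. We keep the notation of Section~\ref{sec:alg} and only need a replacement for Lemma~\ref{lem:gini-lb}.

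\begin{lemma}\label{lem:x-lb}
Let $|V|\ge2$ and $\tau>0$. If $c(e)\ge\tau\cdot X(e|V)$ for all $e\in E$, then $M_\tau(V)\ge\tau/2$.
\end{lemma}
\begin{proof}
For $h\in V$, let $q_h=p_h/p(V)$ and let $x_h(e)$ be the fraction of $V$ that $e$ separates from $h$. Then $X(e|V)=\sum_{h\in V}q_hx_h(e)$. For $g,h\in V$, put $B(g,h)=\sum_{e\in Q_g}x_h(e)$, so that
\[
C_g\ \ge\ \tau\sum_{h\in V}q_hB(g,h).
\]
We claim that $B(g,h)+B(h,g)\ge1$. If $g\ne h$, take a query $e\in Q_g\cap Q_h$ that separates them. It separates every member of $V$ from $g$ or from $h$, so $x_g(e)+x_h(e)\ge1$. If $g=h$, then $B(g,g)\ge1-1/|V|\ge1/2$, because $Q_g$ separates $g$ from all other hypotheses.

Let $T=\{h\in V:C_h\le\tau\}$ and $P=\sum_{h\in T}q_h$. The claim gives
\[
\sum_{g\in T}q_gC_g\ \ge\ \tau\sum_{g,h\in T}q_gq_hB(g,h)\ \ge\ \frac{\tau P^2}2 .
\]
Thus $M_\tau(V)\ge\tau P^2/2+\tau(1-P)=\tau\bigl(1+(1-P)^2\bigr)/2\ge\tau/2$.
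\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:old}]
\emph{Upper bound.} Suppose the policy makes query $e$ at $V$, and let $\tau=c(e)/X(e|V)$. By Lemma~\ref{lem:x-lb}, we can use Lemma~\ref{lem:transfer} with $\theta=1$, $\lambda=\tau$, $\mu=\tau/2$ and $\ell_i=\ln(1/v_i)$. This gives
\[
p(V)\,c(e)=2\mu\,p(V)\,G_1\ \le\ 2\sum_iW(S_i)\ln\frac{|V|}{|S_i|}+4\,\delta\Psi .
\]
The right side is the decrease of the nonnegative potential $2W(V)\ln|V|+4\Psi(V)$. Summing over the nodes of the greedy tree bounds the expected cost by $2W(H)\ln m+4\Psi(H)\le(2\ln m+4)\,\opt$.

\emph{Lower bound.} Let $r=\lceil\ln m\rceil$. Take $r$ \emph{likely} hypotheses of probability $1/r$ each, and $m-r$ \emph{decoys} numbered $1,\dots,m-r$. For now the decoys have probability zero. For each hypothesis $h$ there is a binary query that asks whether $h^*=h$. It costs $1$ if $h$ is likely, and $r/(j+2r)$ if $h$ is decoy $j$. Querying the likely hypotheses first shows that $\opt\le(r+1)/2$.

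Suppose $V$ consists of all likely hypotheses and the decoys $1,\dots,j$, where $j\ge1$. The query for a likely hypothesis has
\[
\frac{|V|\cdot X(e|V)}{c(e)}=\frac1r\,(r+j-1)+\Bigl(1-\frac1r\Bigr)=\frac{j+2r-2}{r}.
\]
For the query of decoy $i\le j$, the same quantity is $(i+2r)/r$. So the unique greedy choice is decoy $j$. Whenever $h^*$ is likely, the policy therefore queries every decoy and pays at least
\[
\sum_{j=1}^{m-r}\frac{r}{j+2r}\ \ge\ r\ln\frac{m}{2r+1}.
\]
Its ratio is at least $\frac{2r}{r+1}\ln\frac m{2r+1}=2\ln m-2\ln\ln m-O(1)$. All the comparisons above are strict. By continuity, the bound still holds when the decoys have sufficiently small positive probabilities.
\end{proof}

\end{document}
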